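\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathrm J}
\newcommand{\jet}{\mathrm j}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\oS}{\overline S}
\newcommand{\oz}{\overline z}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lm}{lm}
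\DeclareMathOperator{\wt}{wt}

\title{A Doubly Exponential Order Bound for\\ Local Equivalence Problems of Lie Pseudo-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Submanifolds are classified under a Lie pseudo-group by their signatures. We give an explicit order at which signatures decide equivalence, without assuming that the action is free, regular or transitive. Suppose that an analytic Lie pseudo-group $\G$ is involutive at order $\nu$, and let $d=\dim\G^{(\nu)}$. If a connected $p$-dimensional analytic submanifold $S$ has one $\delta$-regular tangent space, then every analytic submanifold with the same signature of order $\nu+(2d)^{2^{p+1}}$ is locally equivalent to $S$ on a dense open subset of $S$. The hypothesis holds for free actions, for geometric structures and for generic tangent spaces. Examples show that it cannot be omitted, and that doubly exponential growth in $p$ is unavoidable.
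\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 58H05; 58A15; 13P10

\section{Introduction}

Since the work of Lie and Cartan, local equivalence problems have been solved by computing differential invariants and comparing the relations among them. The equivariant moving frames of Fels and Olver \cite{FO}, extended to Lie pseudo-groups by Olver and Pohjanpelto \cite{OP1,OP2}, make this procedure systematic when the prolonged action is free. Valiquette \cite{V} treated non-free actions by means of partial moving frames. His Theorems 4.10 and 4.11 concern fully regular submanifolds whose jets lie in one invariant regular subbundle, on which the action is regular and free or partially free. They state that two such submanifolds are equivalent exactly when their signature manifolds of order $s+1$ overlap. Here $s$ counts invariant derivatives of a generating set of invariants, whose own order is not known in advance. The theorems therefore do not say how many derivatives of the submanifolds must be compared.

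Much has been added since. Kruglikov and Lychagin \cite{KL} proved a global Lie--Tresse theorem for transitive algebraic pseudo-groups. Arnaldsson \cite{A1,A2,A3} proved that Cartan's method terminates for problems of constant type, extended moving frames to non-free horizontal and quasi-horizontal actions, and bounded the number of generating invariants. Olver, Sabzevari and Valiquette \cite{OSV} proved the convergence of normal forms for reducible actions, which include the eventually free ones. That formal equivalence implies analytic equivalence at points in general position was known earlier for geometric structures, by Morimoto \cite{Mo} (see also \cite{Hw}), and for real submanifolds of $\mathbb C^N$, by Baouendi, Rothschild and Zaitsev \cite{BRZ}. To our knowledge, none of these works gives an explicit bound for the order of the signature under a general pseudo-group. The bounds available for arbitrary algebraic systems of partial differential equations are of Ackermann type \cite{GL}.

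In this paper we prove that the signature of order
\begin{equation}\label{bound}
\nu+(2d)^{2^{p+1}},\qquad d=\dim\G^{(\nu)},
\end{equation}
solves the equivalence problem for $p$-dimensional submanifolds, where $\nu$ is an order at which $\G$ is involutive (Theorem~\ref{main}). The same order serves on all branches of the problem, however degenerate, and no stratification of the jet space or generating set of invariants is needed. The only hypothesis is that one tangent space of one of the two submanifolds be $\delta$-regular. This is automatic for free actions and for all equivalence problems of coframes. Without the explicit bound, the theorem holds for the larger class of submanifolds of \emph{finite delay}, which includes the partially free ones of \cite{V}.

The bound has the correct type of growth. For second order pseudo-groups with $\nu=3$ and $d=O(p^5)$, the order needed in the worst case is $2^{2^{\Theta(p)}}$ (Theorem~\ref{lower}). Without $\delta$-regularity no bound in terms of $\nu$, $d$ and $p$ exists. Without finite delay even the signatures of all orders may fail to decide equivalence.

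The bound is elementary because the groupoid structure reduces every question about orders to the linear equations for the infinitesimal symmetries of one submanifold. These are studied in Section~\ref{sec:algebra}. The degree estimate there uses Dub\'e's idea \cite{D} of comparing the Hilbert polynomials of a submodule and its quotient, which was carried over to algebras of solvable type in \cite{AL}; see also \cite{CG}. Section~\ref{sec:convergence} adapts the convergence proofs of Riquier \cite{Ri} and Malgrange \cite{Ma} to equations with side conditions along a submanifold. The equivalence theorems are proved in Section~\ref{sec:equivalence}. The lower bound in Section~\ref{sec:sharp} rests on Koh's version \cite{K} of the Mayr--Meyer ideals \cite{MM,BS}.

\begin{Remark}
All manifolds and maps are real analytic, manifolds are second countable, and submanifolds are embedded. A property holds at \emph{generic} points if it holds outside a countable union of locally closed analytic subsets of positive codimension. Such points are dense.
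\end{Remark}

\section{Lie pseudo-groups and signatures}

\subsection{Lie pseudo-groups}

Let $\G$ be a Lie pseudo-group of order $n\ge1$ on an $m$-dimensional manifold $M$, as in \cite[Definition~2.1]{V}. For $k\ge n$ the $k$-jets of its elements form a Lie groupoid $\G^{(k)}$, with source $\mathbf s$, target $\mathbf t$ and units $1_z$. It is the prolongation of $\G^{(n)}$, and the projection $\G^{(k+1)}\to\G^{(k)}$ is a surjective submersion. A local diffeomorphism belongs to $\G$ if its $n$-jets lie in $\G^{(n)}$. Elements of $\G^{(\infty)}=\varprojlim\G^{(k)}$ are called formal transformations.

Linearization at the units gives vector bundles $\g^k\subset\J^kTM$, $k\ge n$. The bundle $\g^{k+1}$ is the prolongation of $\g^k$ and projects onto it. If $v\in\g^k|_z$ vanishes at $z$, the $k$-jets $\exp(\epsilon v)$ of its flow lie in $\G^{(k)}$. The \emph{symbol} $\g_k|_z$ consists of the elements of $\g^k|_z$ with zero $(k-1)$-jet, which we regard as homogeneous polynomial vector fields. The symbols form vector bundles for $k>n$.

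Let $\cT=\R[t_1,\dots,t_m]^m$, where $\R[t]=\operatorname{Sym}T_zM$, and pair the monomial $t_BT^a$ with the derivative $\partial^B\zeta^a$ of a vector field $\zeta$. The \emph{symbol module} $\fM_z$ is the quotient of $\cT$ by the submodule generated by the annihilator of $\g_n|_z$. In each degree $k\ge n$ it is dual to $\g_k|_z$.

We fix an order $\nu>n$ at which $\G$ is involutive, and put
\[
d=\dim\G^{(\nu)}=m+\operatorname{rank}\g^\nu .
\]
Involutivity is used only through the inequality $\reg\fM_z\le\nu$ for the Castelnuovo--Mumford regularity \cite{Se}. By the $\delta$-Poincar\'e lemma \cite{Sw}, one can choose $\nu$ depending only on $m$ and $n$.

\subsection{Signatures}

Let $\J^k=\J^k(M,p)$ be the bundle of $k$-jets of $p$-dimensional submanifolds, where $1\le p<m$, and let $q=m-p$.

\begin{Definition}
For $k\ge n$, the $k^{\rm th}$ order \emph{signature} $\mathfrak S^k(S)$ of a submanifold $S$ is the set of $\G^{(k)}$-orbits in $\J^k$ that meet $\jet_kS$.
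\end{Definition}

Where differential invariants separate orbits, the signature records the values on $S$ of the invariants of order at most $k$. Equality of signatures at one order implies equality at the lower orders.

Choose coordinates $z=(x,u)$ in which $S=\{u=0\}$. The \emph{characteristic} of a vector field $v=\xi\,\partial_x+\eta\,\partial_u$ is the section $Q(v)=\eta(x,0)$ of the normal bundle $NS$. It defines bundle maps
\[
\mathbf q^k\colon\g^k|_S\to\J^k(NS),\qquad \jet_kv\mapsto\jet_kQ(v),
\]
and we let $r_k(z)$ be the rank of $\mathbf q^k$ at $z$. Their nonlinear counterparts are
\[
a_k\colon A_k=\{g\in\G^{(k)}:\mathbf s(g)\in S\}\to\J^k,\qquad a_k(g)=g\cdot\jet_kS|_{\mathbf s(g)} .
\]
The tangent space of $A_k$ at $1_z$ is $T_zS\oplus\g^k|_z$, and the prolongation formula gives
\begin{equation}\label{da}
da_k(w,v)=\big(w+\xi(z),\ \mathbf q^k v\big).
\end{equation}
Left translation by the jets of $\varphi\in\G$ is a local diffeomorphism of $A_k$, and $a_k$ intertwines it with the prolonged action of $\varphi$. Hence $a_k$ has rank $p+r_k(\mathbf s(g))$ at every $g$. The number $p+r_k(z)$ is the dimension of the sum of the tangent spaces to $\jet_kS$ and to the orbit through $\jet_kS|_z$. Therefore $r_k(z)$ depends only on the orbit of $\jet_{k+1}S|_z$.

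Suppose that $r_k$ is constant near $z=\mathbf s(g)$. By the constant rank theorem, $a_k$ maps the germ of $A_k$ at $g$ submersively onto a germ of submanifold $E_k(g)\subset\J^k$. This germ does not change when $g$ moves along a path on which $\mathbf s$ and $a_k$ are constant.

\begin{Definition}
In this situation, $\oS$ \emph{overlaps} $S$ at order $k$ at $g$ if $\jet_k\oS$ passes through $a_k(g)$ and its germ there is contained in $E_k(g)$. A \emph{formal equivalence} from $(S,z)$ to $(\oS,\oz)$ is a formal transformation carrying $\jet_\infty S|_z$ to $\jet_\infty\oS|_{\oz}$.
\end{Definition}

\subsection{Symmetry jets}

Let $\h^k=\ker\mathbf q^k$ be the space of $k^{\rm th}$ order infinitesimal symmetries of $S$. For $j\ge k\ge n$, let $\h^{j,k}$ be the projection of $\h^j$ to $\g^k$.

\begin{Definition}
An integer $c\ge0$ is a \emph{delay} of a connected submanifold $S$ if, at generic points,
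\begin{equation}\label{delay}
\h^{j,k}=\h^{k+c,k}\qquad\text{for all } k\ge n,\quad j\ge k+c .
\end{equation}
If such an integer exists, $S$ has \emph{finite delay}.
\end{Definition}

\begin{Example}\label{ex:pf}
Say that $\G$ is \emph{partially free} at $z\in S$ if, for all large $k$, the isotropy group of $\jet_{k+1}S|_z$ projects onto that of $\jet_kS|_z$. This is the formal integrability assumed in \cite[Section~3.2]{V}. If it holds on $S$, then $S$ has finite delay. Indeed, take a point at which all the $\h^{j,k}$ have their generic dimensions. The isotropy algebras $\{v\in\h^k:v(z)=0\}$ project onto one another for large $k$, and the decreasing subspaces $\{v(z):v\in\h^k\}$ of $T_zS$ stabilize. So $\h^{k+1}\to\h^k$ is onto for all $k$ beyond some $k_1$, and $k_1$ is a delay.
\end{Example}

Let $\tau_k$ be the space of elements of the image of $\mathbf q^k$ with zero $(k-1)$-jet. Given $c$, put $\h_k=\g_k\cap\h^{k+c,k}$. Write $\partial_i=\partial/\partial x^i$ for $1\le i\le p$.

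\begin{Definition}
A point $z\in S$ is \emph{$N$-admissible} if there are integers $c\ge0$ and $l>n$, with $N\ge n+c$, such that:
\begin{enumerate}
\item[(A1)] the dimensions of $\h^N$, $\h^{l+c}$ and $\h^{l+c,l}$ are constant near $z$;
\item[(A2)] the equalities \eqref{delay} hold at $z$;
\item[(A3)] at $z$, for $k\ge N$, the space $\tau_{k+1}$ consists of the homogeneous $f$ of degree $k+1$ with all $\partial_if\in\tau_k$;
\item[(A4)] at $z$, for $k\ge l$, the space $\h_{k+1}$ consists of the $v\in\g_{k+1}$ with all $\partial_iv\in\h_k$.
\end{enumerate}
\end{Definition}

\section{Algebra of infinitesimal symmetries}\label{sec:algebra}

\subsection{Restriction to a submanifold}

Let $S$ be connected, and work in a connected adapted chart. Let $K$ be the field of fractions of the analytic functions of $x$. Let $D=K[\partial_1,\dots,\partial_p]$ be the ring of differential operators, and $D_j$ the space of those of order at most $j$. The Rees ring
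\[
\widetilde D=\bigoplus_j D_j=K[\hbar,\partial_1,\dots,\partial_p],\qquad \partial_i\,a=a\,\partial_i+a_{x^i}\hbar ,
\]
is graded and left Noetherian, and $\hbar$ is central. We write $t_x=(t_1,\dots,t_p)$ and $t_u=(t_{p+1},\dots,t_m)$.

For $k\ge n$, let $\cM^k$ be the space of linear forms on $\g^k|_S$ with coefficients in $K$. Since $\g^{k+1}\to\g^k$ is onto, $\cM^k\subset\cM^{k+1}$. The infinitesimal determining equations are closed under total differentiation. The total derivatives along $S$ therefore make $\cM=\bigcup_k\cM^k$ a left $D$-module with $\partial_i\cM^k\subset\cM^{k+1}$. For $k>n$, the quotient $\cM^k/\cM^{k-1}$ is the space of forms on $\g_k|_S$, and $\partial_i$ induces multiplication by $t_i$.

The components $Q^1,\dots,Q^q$ of the characteristic belong to $\cM^n$. Put
\[
\cN^k=\sum_\alpha D_kQ^\alpha,\qquad \cN=\bigcup_k\cN^k,\qquad \cR=\ker\big(D^{\oplus q}\to\cN\big),
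\]
and filter $\cR$ by order. By linear algebra over $K$,
\begin{equation}\label{dual}
\h^{j,k}=(\cN^j\cap\cM^k)^\perp,\qquad \tau_k=(\gr_k\cR)^\perp .
\end{equation}
In particular, $c$ is a delay if and only if $\cN\cap\cM^k\subset\cN^{k+c}$ for all $k\ge n$.

\begin{Proposition}\label{generic}
Let $c$ be a delay of $S$. Let $N\ge n+c$ be such that the $K[t_x]$-module $\gr\cR$ is generated in degrees at most $N$; such an $N$ exists. Then generic points of $S$ are $N$-admissible.
\end{Proposition}

\begin{proof}
The integer $N$ exists by Hilbert's basis theorem. By \eqref{dual}, conditions (A2) and (A3) hold over $K$.

The graded $\widetilde D$-module $\bigoplus_{k\ge n}(\cN\cap\cM^k)$ is contained in the finitely generated module $\bigoplus_{k\ge n}\cN^{k+c}$, so it is finitely generated. Thus there is $l>n$ such that $\cN\cap\cM^{k+1}=D_1(\cN\cap\cM^k)$ for $k\ge l$. For $k>n$, the annihilator of $\h_k$ is the image of $\cN\cap\cM^k$ in $\cM^k/\cM^{k-1}$. Hence (A4) holds over $K$.

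Each of these countably many equalities involves finitely many kernels, images, sums and intersections formed from analytic matrices. These operations commute with evaluation off the zero set of a nonzero analytic function. So (A1)--(A4) hold at generic points of the chart. The conditions are intrinsic, and their generic validity passes to overlapping connected charts, hence to all of $S$.
\end{proof}

\subsection{$\delta$-regular tangent spaces}

\begin{Definition}
A subspace $\Pi\subset T_zM$ is \emph{$\delta$-regular} if $\Tor_1^{\R[t]}\big(\fM_z,\R[t]/(\Pi)\big)$ is finite-dimensional.
\end{Definition}

If $\Pi$ is spanned by $t_1,\dots,t_p$, this module is the Koszul homology $H_1(t_x;\fM_z)$. The condition involves only $\G$ and the first order jet of the submanifold.

\begin{Example}\label{ex:regular}
The homology $H_1(t_x;\fM_z)$ is finite-dimensional when $t_1,\dots,t_p$ is a filter-regular sequence on $\fM_z$, as it is in the $\delta$-regular coordinates of \cite{Se}. So the $\delta$-regular subspaces contain a dense open subset of the Grassmannian of $T_zM$. The homology is also finite-dimensional when $\Pi$ is \emph{non-characteristic}, meaning that $\fM_z$ is finitely generated over $\operatorname{Sym}\Pi$. Here are two such cases.

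(a) Suppose that $\G$ acts locally freely at $\jet_kS|_z$, where $k\ge n$. Then $\mathbf q^k$ is injective on $\g_k|_z$. Dually, $(\fM_z)_k$ is spanned by monomials in $t_x$, so $T_zS$ is non-characteristic.

(b) Suppose that $M$ is a bundle and that $\G$ is the lift of a pseudo-group of the base, the lift depending on jets of finite order. For large $k$, the elements of $\g_k$ are annihilated by $k$ derivatives along the fibers. The vertical variables thus act nilpotently on $\fM_z$, and every section is non-characteristic. This covers coframes, $G$-structures, tensor fields, and ordinary differential equations in solved form under point or contact transformations.
\end{Example}

Choose $d$ elements that span $\cM^\nu$ and begin with $Q^1,\dots,Q^q$. This is possible because $q+\dim_K\cM^\nu\le d$. They define a map $\pi\colon\cF=D^{\oplus d}\to\cM$, with kernel $L$. It sends $\cF_j=D_j^{\oplus d}$ into $\cM^{\nu+j}$.

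\begin{Lemma}\label{linear}
Suppose that $T_zS$ is $\delta$-regular for one $z\in S$. Then $\gr L$ is generated in degrees at most $1$, and $\pi(\cF)\cap\cM^{\nu+j}=\pi(\cF_j)$ for all $j\ge0$.
\end{Lemma}

\begin{proof}
By \cite[Corollary~3.1]{EHU}, finitely generated graded modules $A,B$ over a polynomial ring satisfy $\reg\Tor_1(A,B)\le\reg A+\reg B+1$ whenever $\Tor_1(A,B)$ has Krull dimension at most one. Hence $H_1(T_zS;\fM_z)$ vanishes in degrees $k\ge\nu+2$. For each such $k$, this is the exactness at $z$ of a three-term complex of vector bundles on $S$. By semicontinuity of rank and connectedness, the complex is also exact over $K$.

Consider the graded $K[t_x]$-module $C$ with $C_0=\cM^\nu$ and $C_j=\cM^{\nu+j}/\cM^{\nu+j-1}$ for $j\ge1$. The action on $C_0$ factors through $\cM^\nu/\cM^{\nu-1}$. We have just shown that $H_1(C)$ vanishes in degrees at least $2$. Let $C'$ be the submodule generated by $C_0$, and let $C''=C/C'$. Since $C''$ begins in degree $1$, the homology $H_1(C'')$ lies in degrees at least $2$. In those degrees the outer terms of the exact sequence
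\[
H_1(C)\to H_1(C'')\to H_0(C')
\]
vanish. So $H_1(C'')=0$, and $C''$ is free, being graded and bounded below. Thus $C'$ is a direct summand of $C$, and $H_1(C')$ vanishes in degrees at least $2$. It follows that the kernel $\mathcal Z$ of the surjection $\gr\cF\to C'$ is generated in degrees at most $1$.

Clearly $\gr L\subset\mathcal Z$, with equality in degree $0$. If $f\in\cF_1$ has its symbol in $\mathcal Z$, then $\pi(f)\in\cM^\nu=\pi(\cF_0)$, so this symbol belongs to $\gr L$. Therefore $\gr L=\mathcal Z$. Finally, if $j\ge1$, $f\in\cF_j$ and $\pi(f)\in\cM^{\nu+j-1}$, then the symbol of $f$ lies in $\mathcal Z=\gr L$, and $f$ is congruent modulo $L$ to an element of $\cF_{j-1}$. Iterating proves the second assertion.
\end{proof}

\subsection{Degree bounds}

Let $\widetilde\cF=\widetilde D^{\oplus d}$, with its basis in degree $0$. We use monomial orders in which $\hbar$ is smaller than every $\partial_i$. Moving a coefficient past $\partial_i$ then produces only smaller terms. Consequently, the leading monomials of a graded submodule span a monomial module over the commutative polynomial ring in $p+1$ variables, with the same Hilbert function. Put
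\[
\Delta=\tfrac12(2d)^{2^{p+1}} .
\]

\begin{Lemma}\label{dube}
A graded submodule $\widetilde L\subset\widetilde\cF$ generated in degrees at most $1$ has, for each such order, a homogeneous Gr\"obner basis in degrees at most $\Delta$.
\end{Lemma}

\begin{proof}
Let $v=p+1$. We use Gotzmann's theorem \cite{Go}, \cite[Section~4.3]{BH}: if $I\subset K[y_0,\dots,y_v]$ is a saturated homogeneous ideal, the Hilbert polynomial of the quotient has the form
\begin{equation}\label{gotzmann}
\sum_{i=0}^{s-1}\binom{k-i+a_i}{a_i},\qquad v\ge a_0\ge\dots\ge a_{s-1}\ge0,
\end{equation}
and $I$ is generated in degrees at most $s$.

The module $\widetilde L$ is a quotient of a free module with finitely many generators of degrees $0$ and $1$. Passing to leading monomials, both $\widetilde\cF/\widetilde L$ and $\widetilde L$ have the Hilbert functions of finite direct sums of modules $K[y_1,\dots,y_v]/I$, shifted by $0$ or $1$, with $I$ monomial. Adjoin a variable $y_0$. The ideals become saturated, and we add up their expressions \eqref{gotzmann}, including the shifts. This gives a polynomial identity
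\begin{equation}\label{sum}
\sum_{(i,a)}\binom{k-i+a}{a}=d\binom{k+v}{v}.
\end{equation}
Let $n_a$ be the number of terms on the left with lower index $a$, and let $m_a=n_a+\dots+n_v$. Each such term has $0\le i\le m_a$. It suffices to prove that $m_0\le\Delta$.

Substitute
\[
\binom{k-i+a}{a}=\sum_{j=0}^a(-1)^j\binom ij\binom{k+a-j}{a-j}
\]
in \eqref{sum} and compare the coefficients of $\binom{k+b}{b}$. We get $m_v=d$ and, for $b<v$,
\[
m_b=m_{b+1}+n_b\le m_{b+1}+\sum_{\substack{j\text{ odd}\\ j\le v-b}}\frac{m_{b+j}^{\,j+1}}{j!}.
\]
We claim that $m_b\le X_b/2$, where $X_b=(2d)^{2^{v-b}}$. This is true for $b=v$. If $b<v$, then $X_b\ge16$ since $d\ge2$. By descending induction, $m_{b+1}\le\sqrt{X_b}/2\le X_b/8$. Also $m_{b+j}^{\,j+1}\le X_b/2^{j+1}$, because $j+1\le2^j$. Hence
\[
m_b\le X_b\big(\tfrac18+\tfrac12\sinh\tfrac12\big)<X_b/2 .
\]
The case $b=0$ is the required bound.
\end{proof}

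\begin{Theorem}\label{effective}
If $S$ is connected and has one $\delta$-regular tangent space, then $\Delta$ is a delay of $S$, and generic points of $S$ are $(n+\Delta)$-admissible.
\end{Theorem}

\begin{proof}
Let $\widetilde L=\bigoplus_j(L\cap\cF_j)$. Since $\widetilde L/\hbar\widetilde L=\gr L$, Lemma~\ref{linear} shows that $\widetilde L$ is generated in degrees at most $1$. Let $\widetilde D^{\oplus q}\subset\widetilde\cF$ be the sum of the first $q$ components.

Apply Lemma~\ref{dube} to $\widetilde L$, with an order that compares components first and makes the first $q$ of them smallest. The basis elements lying in $\widetilde D^{\oplus q}$ generate $\widetilde L\cap\widetilde D^{\oplus q}$, which is the Rees module of $\cR$. Hence $\gr\cR$ is generated in degrees at most $\Delta$.

Next apply Lemma~\ref{dube} to $L'=\widetilde L+\widetilde D^{\oplus q}$, with an order in which, within each degree, a higher power of $\hbar$ makes a monomial smaller. Let $w\in L'$ be nonzero, homogeneous and divisible by $\hbar^{\Delta+1}$. Its leading monomial is $\mu\lm(b)$, for a monomial $\mu$ and a basis element $b$ of degree at most $\Delta$. So $\hbar$ divides $\mu$. Subtracting a multiple of $\mu b\in\hbar L'$ lowers the leading monomial of $w$, and by the choice of order it preserves divisibility by $\hbar^{\Delta+1}$. By induction, $w\in\hbar L'$. As $\hbar$ is not a zero divisor on $\widetilde\cF$, it follows that
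\begin{equation}\label{torsion}
\hbar^ef\in L'\ \text{ for some } e\quad\Longrightarrow\quad \hbar^\Delta f\in L' .
\end{equation}

Now let $y\in\cN\cap\cM^k$ with $k\ge n$, and put $j=\max(k-\nu,0)$. By Lemma~\ref{linear}, $y=\pi(f)$ for some $f\in\cF_j$, which we view as an element of degree $j$ in $\widetilde\cF$. The relation $y\in\cN^{j+e}$ is equivalent to $\hbar^ef\in L'$. By \eqref{torsion}, $y\in\cN^{j+\Delta}\subset\cN^{k+\Delta}$. Thus $\Delta$ is a delay, and Proposition~\ref{generic} applies with $N=n+\Delta$.
\end{proof}

\section{Convergence}\label{sec:convergence}

An equivalence satisfies the determining equations on $M$ together with conditions along $S$. We therefore consider, near $z=(x,u)=0$, analytic systems of order $l\ge1$ of the form
\begin{equation}\label{bvp}
F\big(z,\jet_l\varphi(z)\big)=0,\qquad \Theta\big(x,\jet_l\varphi(x,0)\big)=0,
\end{equation}
for a map $\varphi$ with values in $\R^m$. For $k\ge l$, a \emph{$k$-jet solution} is a polynomial of degree at most $k$ for which both expressions vanish at $0$ together with their derivatives of order at most $k-l$.

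\begin{Lemma}\label{convergence}
Let $\varphi^0$ be a $k_0$-jet solution of \eqref{bvp}. Suppose that, for every $k\ge k_0$, each $k$-jet solution extending $\varphi^0$ extends to a $(k+1)$-jet solution. Then \eqref{bvp} has an analytic solution with $k_0$-jet $\varphi^0$.
\end{Lemma}

\begin{proof}
Write $\varphi=\varphi^0+\psi$ and $\psi=\sum_{k>k_0}\psi_k$, with $\psi_k$ homogeneous of degree $k$. The system becomes
\[
\sigma\psi=\widetilde F(z,\jet_l\psi),\qquad (\theta\psi)|_{u=0}=\widetilde\Theta(x,\jet_l\psi|_{u=0}).
\]
Here $\sigma$ and $\theta$ are the symbols at $\jet_l\varphi^0(0)$, which are homogeneous operators of order $l$ with constant coefficients. The functions $\widetilde F,\widetilde\Theta$ vanish at the origin, and so do their first derivatives with respect to the jet variables of order $l$. In degree $k-l$ we obtain
\begin{equation}\label{step}
\sigma\psi_k=f,\qquad(\theta\psi_k)|_{u=0}=b,
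\end{equation}
where $f$ and $b$ are the parts of degree $k-l$ of $\widetilde F$ and $\widetilde\Theta$, evaluated on $\psi_{<k}$. By hypothesis \eqref{step} is solvable, however the earlier terms were chosen.

Given $\rho\in\R_{>0}^m$, define the norm of a homogeneous polynomial $P$ of degree $j$ by $\|P\|=\max_{|B|=j}|\partial^BP|/\rho^B$, and take the maximum over components for vectors. We first find $\rho$ and $C$, independent of $k$, such that \eqref{step}, when solvable, has a solution with
\begin{equation}\label{estimate}
\|\psi_k\|\le C\max(\|f\|,\|b\|).
\end{equation}

View $\psi_k$ as a linear functional on $\cT_k$. The rows of $\sigma$ generate an $\R[t]$-submodule $I$ of $\cT$, and those of $\theta$ generate an $\R[t_x]$-submodule $W$. Equations \eqref{step} prescribe the functional on $I_k+W_k$. Order the monomials of a given degree first by their degree in $t_u$, then lexicographically, and then by component. The part $\cT'\subset\cT$ of degree at most $l$ in $t_u$ is a finitely generated $\R[t_x]$-module containing $W$. Choose finite homogeneous Gr\"obner bases of $I$ over $\R[t]$ and of $(I\cap\cT')+W$ over $\R[t_x]$, with leading coefficients $1$.

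Consider a nonzero element $i+w$ of $I_k+W_k$. If its leading monomial is outside $\cT'$, it equals $\lm(i)$. Otherwise $i+w\in\cT'$, so that $i\in I\cap\cT'$. In either case the leading monomial is that of some $t_Ag\in I_k+W_k$, where $g$ is in one of the two bases, and $t_A$ involves only $t_x$ if $g$ is in the second.

The order is a lexicographic comparison of linear functions of the exponents and the component. So there are positive weights $\wt(t_BT^a)=\kappa_a\rho^B$ such that, in each of the finitely many $g$, the sum of $|\text{coefficient}|\cdot\wt$ over the non-leading terms is at most $\frac12\wt(\lm g)$. Each $g$ is a fixed combination of the rows of $\sigma$ and $\theta$. Hence the value prescribed on $t_Ag$ is at most $C_0\rho^A\max(\|f\|,\|b\|)$ in absolute value, with $C_0$ independent of $k$.

Let $\psi_k$ be the solution that vanishes on all monomials which are not leading monomials of $I_k+W_k$. Let $X$ be the maximum of $|\psi_k(\mu)|/\wt(\mu)$ over the monomials $\mu$. If $X>0$, it is attained at some $\mu=\lm(t_Ag)$, and
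\[
X\wt(\mu)\le C_0\rho^A\max(\|f\|,\|b\|)+\tfrac12X\wt(\mu).
\]
Since $\wt(\mu)=\rho^A\wt(\lm g)$, this proves \eqref{estimate}.

Choose every $\psi_k$ in this way, and put $\lambda=\rho\cdot z$. For $P$ homogeneous of degree $j$, the coefficientwise majorization $P\ll a\lambda^j$ is equivalent to $\|P\|\le a\,j!$. So \eqref{estimate} gives a constant $C'$, independent of $k$, such that
\begin{equation}\label{majorant}
f,b\ll a\lambda^{k-l}\quad\Longrightarrow\quad\partial^B\psi_k\ll C'a\lambda^{k-|B|}\quad\text{for } |B|\le l .
\end{equation}
Let $\Phi$ be the sum of the components of $\widetilde F$ and $\widetilde\Theta$, with all Taylor coefficients replaced by their absolute values. In $C'\Phi$, substitute $\lambda/\rho_i$ for $z^i$ and $\lambda^{l-|B|}y$ for each jet variable of order $|B|$. The result is an analytic function $\Psi(\lambda,y)$ with nonnegative coefficients and $\Psi(0,0)=\Psi_y(0,0)=0$. The equation $y=\Psi(\lambda,y)$ has a convergent solution $y=\sum_{i\ge1}y_i\lambda^i$. Each $y_i$ is nonnegative, being the coefficient of $\lambda^i$ in $\Psi(\lambda,\sum_{j<i}y_j\lambda^j)$. By \eqref{majorant} and induction on $k$, we have $\partial^B\psi_k\ll y_{k-l}\lambda^{k-|B|}$ for $|B|\le l$. Thus $\psi$ converges.
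\end{proof}

The proofs of \cite[Theorems~4.10 and~4.11]{V} take for granted that an infinite jet supplied by a moving frame is the jet of an element of $\G$. The next statement justifies the passage from formal to analytic equivalence there, with no regularity assumption.

\begin{Proposition}\label{pf}
If $\G$ is partially free at $z\in S$, then every germ formally equivalent to $(S,z)$ is equivalent to it.
\end{Proposition}

\begin{proof}
Write the second germ as $U=\overline f(X)$. In \eqref{bvp}, take $l=n$, let $F=0$ be the determining equations, and let $\Theta$ consist of the total $x$-derivatives of $U-\overline f(X)$ of order at most $n$. The $k$-jet solutions are the elements of $\G^{(k)}$ carrying $\jet_kS|_z$ to $\jet_k\oS|_{\oz}$. They form a coset of the isotropy group, so for large $k$ each of them extends. Lemma~\ref{convergence} applies.
\end{proof}

\section{Local equivalence}\label{sec:equivalence}

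\subsection{Formal equivalence}

\begin{Proposition}\label{formal}
Let $z\in S$ be $N$-admissible. If $\oS$ overlaps $S$ at order $N$ at a jet $g$ with source $z$ and target $\oz$, then $(S,z)$ and $(\oS,\oz)$ are formally equivalent.
\end{Proposition}

\begin{proof}
We construct $\varphi_k\in\G$, for $k\ge N$, such that $\varphi_k(z)=\oz$, the submanifolds $\varphi_k(S)$ and $\oS$ have the same $k$-jet at $\oz$, and $E_N(\jet_N\varphi_k|_z)=E_N(g)$. Let $\varphi_N$ be any element with $N$-jet $g$.

Suppose that $\varphi_k$ is given, and center the coordinates at $z$. Write $\varphi_k^{-1}(\oS)$ as $u=f(x)$, where $f=f_{k+1}+O(|x|^{k+2})$ and $f_{k+1}$ is homogeneous of degree $k+1$. Both $u=0$ and $u=f$ solve the equations $\Phi(x,u^{(N)})=0$ that define $E_N(1_z)$. The terms of degree $k+1-N$ in $\Phi(x,\jet_Nf)=0$ give
\[
\sum_{\alpha}\sum_{|J|=N}\Phi_{u^\alpha_J}(0)\,\partial^Jf^\alpha_{k+1}=0 .
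\]
By \eqref{da}, this says that all derivatives of $f_{k+1}$ of order $k+1-N$ lie in $\tau_N$. By (A3), $f_{k+1}\in\tau_{k+1}$. So $f_{k+1}=\mathbf q^{k+1}v$ for some $v\in\g^{k+1}|_z$.

The $k$-jet of $v$ lies in $\h^k$, and $\h^{k,k-c}=\h^{k+1,k-c}$ by (A2). Subtracting an element of $\h^{k+1}$, we may assume that the $(k-c)$-jet of $v$ is zero. Since $k-c\ge n\ge1$, the field $v=\xi\,\partial_x+\eta\,\partial_u$ vanishes to second order. For every homogeneous $P$ of degree $k+1$ we then have
\[
\eta(x,P)-\sum_i\xi^i(x,P)\,\partial_iP=f_{k+1}+O(|x|^{k+2}).
\]
In other words, on the fiber of $\J^{k+1}$ over $\jet_kS|_z$, the prolongation of $v$ is the constant vector field $f_{k+1}$. Thus $\exp(\epsilon v)$ fixes $\jet_kS|_z$, and $\exp v$ carries $\jet_{k+1}S|_z$ to the $(k+1)$-jet of $u=f$.

Choose $\chi\in\G$ with $(k+1)$-jet $\exp v$, and put $\varphi_{k+1}=\varphi_k\circ\chi$. The maps $\mathbf s$ and $a_N$ are constant on the path $\jet_N\varphi_k|_z\cdot\exp(\epsilon\,\jet_Nv)$, so the germ $E_N$ is unchanged. This completes the induction. As $\varphi_{k+1}$ and $\varphi_k$ have the same $(k-c)$-jet at $z$, the Taylor series of the $\varphi_k$ converge coefficientwise to a formal equivalence.
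\end{proof}

\subsection{Analytic equivalence}

\begin{Proposition}\label{analytic}
Let $z\in S$ be $N$-admissible, and let $\widehat\varphi$ be a formal equivalence from $(S,z)$ to $(\oS,\oz)$. For every $k_0$, there is $\varphi\in\G$ mapping $(S,z)$ onto $(\oS,\oz)$ and having the same $k_0$-jet as $\widehat\varphi$.
\end{Proposition}

\begin{proof}
Put $e=l+c$. We may assume that $k_0\ge e$. After moving $\oS$ by an element of $\G$, we may also assume that $\oz=z=0$ and that $\widehat\varphi$ has the $k_0$-jet of the identity. Let $\mathcal X$ be the set of all formal equivalences with this $k_0$-jet.

For $\widehat\chi\in\mathcal X$, the formal map $x\mapsto\jet_e\widehat\chi(x,0)$ takes its values in $A_e$. Its composition with $a_e$ is a formal parametrization of $\jet_e\oS$. By (A1), the germ $E_e(1_z)$ is defined. Its defining functions vanish on $\jet_e\oS$ to infinite order, hence identically. Since $a_e$ is a submersion onto $E_e(1_z)$, the set $R=a_e^{-1}(\jet_e\oS)$ is a submanifold near $1_z$. Its ideal is generated by the pull-backs of the equations of $\jet_e\oS$. Consequently, all the formal maps $\jet_e\widehat\chi(x,0)$ take their values in $R$.

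Consider the projection $R\to A_l$. A vector in the kernel of its differential at $g$ fixes the source and the target. Its image under $da_e$ is tangent to $\jet_e\oS$ and projects to zero in $M$, so this image is zero. By left translation and \eqref{da}, the kernel is isomorphic to $\ker(\h^e\to\g^l)$ at $\mathbf s(g)$, whose dimension is constant by (A1). The image of the germ of $R$ is therefore a germ of submanifold $P\subset A_l$. The same argument shows that a vector of $\g_l|_z$ is tangent to $P$ if and only if it lifts to $\h^e$, that is, if and only if it belongs to $\h_l$.

In \eqref{bvp}, let $F=0$ define $\G^{(l)}$, and let $\Theta=0$ define $P$ among the $l$-jets with source in $S$, both with maximal rank at $1_z$. Every element of $\mathcal X$ solves this system formally. We claim that, conversely, for $k\ge k_0$ every $k$-jet solution extending the identity $k_0$-jet is the $k$-jet of an element of $\mathcal X$.

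This is clear for $k=k_0$. Suppose it is true for $k$, and let $y$ be a $(k+1)$-jet solution. Choose $\widehat\chi\in\mathcal X$ with the same $k$-jet as $y$. The difference $v=y-\jet_{k+1}\widehat\chi$ is homogeneous of degree $k+1$ and solves \eqref{step} with $f=b=0$. So $v\in\g_{k+1}$, and all its $x$-derivatives of order $k+1-l$ lie in $\h_l$. Repeated use of (A4) gives $v\in\h_{k+1}$.

By (A2), the projections $\h^{j+1+c,j+1}\to\h^{j+c,j}$ are onto. Hence $v$ is the lowest term of a formal vector field $\widehat v$ whose $j$-jet lies in $\h^j$ for all $j\ge n$. Its exponential is a formal transformation preserving $\jet_\infty S|_z$. Then $\widehat\chi\circ\exp\widehat v$ belongs to $\mathcal X$ and has $(k+1)$-jet $\jet_{k+1}\widehat\chi+v=y$. This proves the claim.

In particular, the hypothesis of Lemma~\ref{convergence} holds. The resulting analytic solution $\varphi$ belongs to $\G$. Its $l$-jets along $S$ lie in $P$, so their targets lie in $\oS$. Since the dimensions agree, $\varphi$ maps the germ of $S$ onto that of $\oS$.
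\end{proof}

\subsection{Equivalence of submanifolds}

\begin{Theorem}\label{pointwise}
Let $z\in S$ be $N$-admissible. For any germ $(\oS,\oz)$ of a $p$-dimensional submanifold, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] an element of $\G$ maps $(S,z)$ onto $(\oS,\oz)$;
\item[\rm(ii)] the two germs are formally equivalent;
\item[\rm(iii)] $\oS$ overlaps $S$ at order $N$ at some jet with source $z$ and target $\oz$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\varphi$ is as in (i), then $\jet_N\oS=a_N(\jet_N\varphi|_S)$ near $\oz$, which gives (iii). Proposition~\ref{formal} shows that (iii) implies (ii), and Proposition~\ref{analytic} that (ii) implies (i).
\end{proof}

We can now prove the main result. It makes no assumption on $\oS$, and none on the orbits of $\G$ in $\J^k$.

\begin{Theorem}\label{main}
Let $\G$ be an analytic Lie pseudo-group, and let $S$ be a connected $p$-dimensional analytic submanifold of finite delay. There is an integer $N_S$ with the following property. If a $p$-dimensional analytic submanifold $\oS$ satisfies
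\[
\mathfrak S^{N_S}(\oS)=\mathfrak S^{N_S}(S),
\]
then, for every $z$ in a dense open subset of $S$, an element of $\G$ maps the germ $(S,z)$ onto a germ of $\oS$.

If one tangent space of $S$ is $\delta$-regular, then $S$ has finite delay, and one may take
\[
N_S=\nu+(2d)^{2^{p+1}} .
\]
\end{Theorem}

Conversely, equivalent germs have representatives whose signatures agree at every order.

\begin{proof}
By Proposition~\ref{generic}, there is $N$ such that generic points of $S$ are $N$-admissible. We show that $N_S=N+1$ has the stated property. In the $\delta$-regular case, Theorem~\ref{effective} allows $N=n+\Delta$, and then $N+1$ is at most the number \eqref{bound}.

Use bars for the objects attached to $\oS$. Since $r_N(z)$ depends only on the orbit of $\jet_{N+1}S|_z$, the functions $r_N$ and $\overline r_N$ have the same maximum $r$. The set of points at which the conclusion holds is open, and $r_N=r$ on a dense open subset of $S$. It therefore suffices to find one such point in any nonempty open set $U\subset S$ on which $r_N=r$.

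The set $a_{N+1}^{-1}(\jet_{N+1}\oS)$ is locally analytic, so it is a countable union of submanifolds. By hypothesis, $\mathbf s$ maps it onto $S$. By Sard's theorem, $\mathbf s$ is a submersion on one of these submanifolds at some point over $U$. Hence it has an analytic section over a nonempty open set $U'\subset U$. Let $\gamma$ be the projection of this section to $\G^{(N)}$.

Choose an $N$-admissible point $z\in U'$. After moving $\oS$ by an element of $\G$, we may assume that $\gamma(z)=1_z$. We have $\overline r_N(z)=r$, which is the maximum, so $\overline r_N$ is constant near $z$. Thus $E_N(1_z)$ and $\overline E_N(1_z)$ are both defined, and both have dimension $p+r$. For $g\in A_N$ close to $1_z$,
\[
a_N(g)=\overline a_N\big(g\cdot\gamma(\mathbf s(g))^{-1}\big).
\]
So $E_N(1_z)\subset\overline E_N(1_z)$, and the two germs coincide. The second contains the germ of $\jet_N\oS$. Therefore $\oS$ overlaps $S$ at order $N$ at $1_z$, and Theorem~\ref{pointwise} completes the proof.
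\end{proof}

\begin{Remark}
By Example~\ref{ex:pf}, the first part of Theorem~\ref{main} applies to the regular and singular submanifolds of \cite{V}. By Example~\ref{ex:regular}, the explicit bound applies to all the regular ones, and to the singular ones arising from coframes. In Theorem~\ref{pointwise} we have only shown that the non-admissible points are contained in a countable union of thin analytic sets. In the particular settings of \cite{BRZ,Mo}, the equivalence of (i) and (ii) is known outside a nowhere dense set.
\end{Remark}

\section{Sharpness}\label{sec:sharp}

\subsection{A doubly exponential lower bound}

\begin{Theorem}\label{lower}
For every $p\ge66$ there is a transitive Lie pseudo-group of order $2$, with $\nu=3$ and $d=O(p^5)$, and there are two connected non-characteristic submanifolds $S,\oS$ of dimension $p$, with the following properties. Their signatures of order
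\[
2^{2^{\lfloor p/22\rfloor-1}}-3
\]
are equal, and no germ of $S$ is equivalent, even formally, to a germ of $\oS$.
\end{Theorem}

\begin{proof}
Let $r=\lfloor p/22\rfloor$. Koh \cite{K} constructed an ideal in at most $22r$ variables, generated by forms of degree at most $2$, with a minimal first syzygy of degree at least $2^{2^{r-1}}$. After eliminating linear generators and adding unused variables, we obtain linearly independent quadrics
\[
f_\alpha=\sum_{|J|=2}f_{\alpha,J}\,t_J,\qquad\alpha=1,\dots,s,
\]
in $\R[t_1,\dots,t_p]$ with the same property. Let $\mathcal Z_j$ be the space of their syzygies with coefficients of degree $j$. Then $\mathcal Z_{k+1}\ne\sum_it_i\mathcal Z_k$ for some $k\ge2^{2^{r-1}}-3$.

Let $M$ have coordinates $x\in\R^p$, $y=(y_J)_{|J|=3}$, $w\in\R$ and $u\in\R^s$. Let $\G$ consist of the transformations locally given by
\begin{gather*}
X=x+a,\qquad Y=y+b,\qquad W=w+\psi(x)+\sum_{|J|=3}y_J\,\partial^J\phi(x),\\
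U^\alpha=u^\alpha+f_\alpha(\partial)\phi(x)+c^\alpha,
\end{gather*}
where $a,b,c$ are constant and $\phi,\psi$ are arbitrary analytic functions. The determining equations state that $X-x$ and $Y-y$ are constant, that $W-w$ is independent of $w$ and $u$, that $U-u$ depends only on $x$, and that
\[
W_{yy}=0,\qquad \partial_iW_{y_{J,j}}=\partial_jW_{y_{J,i}}\quad(|J|=2),\qquad \partial_iU^\alpha=\sum_{|J|=2}f_{\alpha,J}W_{y_{J,i}} .
\]
These equations have constant coefficients and order at most $2$. By the Poincar\'e lemma for polynomials, every jet that satisfies their prolongations is the jet of a transformation of the given form. So $\G$ is a transitive Lie pseudo-group of order $2$.

For $j\ge2$, the symbol $\g_j$ is parametrized by homogeneous $\psi$ of degree $j$ and $\phi$ of degree $j+2$. Hence, as a module over $\R[t_x]$,
\[
(\fM_z)_{\ge2}\simeq\R[t_x]_{\ge2}\oplus\R[t_x]_{\ge4}(2).
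\]
This module is finitely generated and has regularity $2$. Regularity can be computed from local cohomology, so it is the same over the full polynomial ring. Thus $\reg\fM_z\le2$, and we may take $\nu=3$. Counting derivatives of $\phi$ and $\psi$ gives $d=O(p^5)$. The variables dual to $y,w,u$ act nilpotently on $\fM_z$, so every graph over the $x$-space is non-characteristic.

A syzygy $(e_\alpha)$ acts on $\R^s$-valued functions of $x$ by $P\mapsto\sum_\alpha e_\alpha(\partial)P^\alpha$. Choose a homogeneous $P$ of degree $k+1$ that is annihilated by $\sum_it_i\mathcal Z_k$ but not by $\mathcal Z_{k+1}$, and put
\[
S=\{y=w=u=0\},\qquad\oS=\{y=w=0,\ u=P(x)\}.
\]
If $e\in\mathcal Z_j$ with $j\le k$, then $e(\partial)P$ is homogeneous of degree $k+1-j$, and all its derivatives of that order vanish. So $e(\partial)P=0$. It follows that, at any point, the homogeneous Taylor component of $P$ of degree $j\le k$ is annihilated by $\mathcal Z_j$. By duality, this component has the form $(f_\alpha(\partial)\phi_j)_\alpha$ with $\phi_j$ homogeneous of degree $j+2$. Thus every $k$-jet of $\oS$ is the image of a $k$-jet of $S$. Since translations act transitively on $S$, the two signatures of order $k$ consist of the same single orbit.

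An equivalence, formal or analytic, would give $P^\alpha(x+a)=f_\alpha(\partial)\phi+c^\alpha$. The right-hand side is annihilated by $\mathcal Z_{k+1}$, and the left-hand side is not.
\end{proof}

For these values of $\nu$ and $d$, the bound \eqref{bound} is $2^{2^{p+O(\log\log p)}}$. It is therefore optimal up to the constant factor multiplying $p$ in the upper exponent.

\subsection{Characteristic submanifolds}

\begin{Example}
The explicit bound requires a hypothesis on the tangent space. For an integer $\kappa\ge1$, consider the second order Lie pseudo-group on $\R^3$ given by
\[
(x,y,u)\mapsto\big(x+a,\ y,\ u+f(x,y)\big),\qquad f_{xx}+yf_{yy}-\kappa f_y=0 .
\]
It is involutive at order $3$, and $d$ does not depend on $\kappa$. Writing $f=\sum_jf_j(x)y^j$, the equation becomes
\[
(j+1)(\kappa-j)f_{j+1}=f_j'' .
\]
This forces $f_0^{(2\kappa+2)}=0$. Conversely, every polynomial $f_0$ of degree at most $2\kappa+1$ extends to a polynomial solution. Hence the curves $S=\{y=u=0\}$ and $\oS=\{y=0,\ u=x^{2\kappa+2}\}$ have the same signature of order $2\kappa+1$, and they are nowhere equivalent. The curve $S$ has finite delay, since $\cN=\cN^{2\kappa+1}$. So the integer $N_S$ of Theorem~\ref{main} cannot be bounded in terms of $\nu$, $d$ and $p$ for all submanifolds of finite delay.
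\end{Example}

\begin{Example}
Finally, the assumption of finite delay cannot be omitted. Following Kovalevskaya's classical example, consider
\[
(x,y,u)\mapsto\big(x+a,\ y+b,\ u+f(x,y)\big),\qquad f_y=f_{xx},
\]
with $S=\{y=u=0\}$ and $\oS=\{y=0,\ u=1/(1-x),\ x<1\}$. Every polynomial in $x$ is the initial value of a polynomial solution of the heat equation, so the signatures agree at all orders. An equivalence would have $b=0$ and $f(x,0)=1/(1-x-a)$. Then
\[
\partial_y^kf(x,0)=\frac{(2k)!}{(1-x-a)^{2k+1}},
\]
and the Taylor series of $f$ in $y$ diverges. No germ of $S$ is equivalent to a germ of $\oS$.
\end{Example}

\end{document}
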